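# Universal Finite-Size Scaling around Disordered Topological Transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the $1/N$ term in the mean ground state energy of a disordered open chain near a topological transition. It is an explicit function of the scaled mass and the scaled disorder variance. We prove that this function is the same for all finite-range free-fermion chains with one Dirac point and no accidental end modes, in all five topological classes. Without disorder it reduces to the function of Gulden, Janas, Wang and Kamenev. We also obtain its asymptotics. The factor of two between the decay rates in the two phases shrinks with disorder and disappears once the variance exceeds the mass. Topology then enters through a term proportional to $N^{1/3}$ in the exponent.

---

The Altland–Zirnbauer classification is designed for disordered systems, and disorder is a relevant perturbation at a one-dimensional Dirac transition. The finite-size scaling of the energy at such transitions has nevertheless been studied for clean chains. A critical open chain of $N$ cells has the universal term $-\pi cv/24N$, where $c$ is the central charge and $v$ the velocity [1]. Gulden, Janas, Wang and Kamenev [2] found that a mass replaces $\pi/24$ by

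$$
f_0(w)=\frac1\pi\int_0^\infty dx\,\ln\Big[1+\frac{z+w}{z-w}\,e^{-2z}\Big],\qquad z=\sqrt{x^2+w^2},\tag{1}
$$

where $w$ is $N$ times the mass. (This is their Eq. (9), integrated by parts. The same function governs the Casimir effect in Ising strips [3].) They derived it from the Dirac equation and tested it numerically in classes AIII, BDI, CII, D and DIII. It decays as $e^{-w}$ in the topological phase and as $e^{-2|w|}$ in the trivial one. Later work treated a spin-1 chain [4], tricritical and Lifshitz points [5], and other boundary conditions [6], all without disorder.

In this paper we include disorder. Let $\gamma$ be $N$ times the variance of the local mass. Our main result is that, as $N\to\infty$ at fixed $w$ and $\gamma$, the mean ground state energy is

$$
E(N)=N\bar\epsilon+b-\frac{cv}{N}\big[f(w,\gamma)+o(1)\big],\tag{2}
$$

with a universal function $f$. Here $\bar\epsilon$ and $b$ are the exact bulk and boundary energies of the disordered chain.

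To write down $f$, let $V(t)=wt+\sqrt\gamma\,B(t)$, with $B$ a standard Brownian motion. Consider Ising paths $s(\cdot)=\pm1$ on $[t,t']$, with weight $x$ per spin flip and weight $\exp(-\int s\,dV)$. Their partition functions $Z_{ss'}(t,t')$ with end spins $s,s'$ form a matrix, which solves the Stratonovich equation

$$
dZ=Z\circ\begin{pmatrix}-dV&x\,dt'\\ x\,dt'&dV\end{pmatrix},\qquad Z(t,t)=1,\qquad \det Z=1.\tag{3}
$$

Take $Z=Z(0,1)$. Let $X,Y>0$ be independent of $V$ and of each other, with logarithms distributed with density proportional to $\exp[(w\theta-x\cosh\theta)/\gamma]$. At $\gamma=0$ they are fixed by $\sinh\theta=w/x$. Then

$$
\boxed{\,f(w,\gamma)=\frac1\pi\int_0^\infty dx\,\big\langle\ln(1+Q)\big\rangle,\qquad
Q=\frac{XY}{(Z_{++}+YZ_{+-})(Z_{++}+XZ_{-+})}\,}\tag{4}
$$

where brackets denote the average over all random variables.

Several ingredients are known. The diffusion (3) and the law of $X$ belong to the continuum McCoy–Wu model [7]. Gruzberg, Read and Vishveshwara [8] showed that the five classes share their critical conductance and density of states. The closest finite-size results concern the gap of the random Ising chain [9], the splitting of Majorana end states [10], and the low-energy density of states of the critical random-mass Dirac operator on an interval [11]. To our knowledge, neither the function (4), its universality, nor its asymptotics across the transition has been obtained before. Complete proofs are in the Supplemental Material.

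*Universality of the scaling function:* Each cell carries $d$ orbitals. After grouping cells, a finite-range chain on $[n_1,n_2]$ has the single-particle Hamiltonian

$$
H=h^L_{n_1}+\sum_{n=n_1}^{n_2-1}h_n+h^R_{n_2},\qquad
h_n=\begin{pmatrix}\alpha_n&T_n\\T_n^\dagger&\beta_n\end{pmatrix}=h+mD+\lambda W_n .\tag{5}
$$

The Hermitian matrix $h_n$ acts on cells $n,n+1$. The $W_n$ are independent, identically distributed, bounded and centered. The end terms $h_n^{L,R}=h^{L,R}+O(|m|+|\lambda|)$ act on one cell and are fixed functions of $(m,\lambda,W_n)$.

All terms anticommute with the on-site symmetries of the class. These are a unitary $\Gamma$ with $\Gamma^2=1$, an antiunitary $P$, or both:

| Class | Symmetries | $\nu$ |
|---|---|---|
| AIII | $\Gamma$ | 1 |
| D | $P^2=1$ | 1 |
| BDI | $P^2=1,\ P\Gamma=\Gamma P$ | 1 |
| CII | $P^2=-1,\ P\Gamma=\Gamma P$ | 2 |
| DIII | $P^2=1,\ P\Gamma=-\Gamma P$ | 2 |

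The mean ground state energy is $E(N)=-(c/2\nu)\langle\mathrm{Tr}|H|\rangle$. Here $c=\nu$ for particle-conserving fermions and $c=\nu/2$ for a Bogoliubov–de Gennes Hamiltonian. We make two assumptions on the clean critical chain, $m=\lambda=0$.

**(A) One Dirac point.** The Bloch matrix $h(k)=\alpha+\beta+Te^{ik}+T^\dagger e^{-ik}$ is invertible except at one momentum $k_0$, where its kernel has dimension $2\nu$. On this kernel $h'(k_0)$ has $\nu$-fold eigenvalues $v_+>0$ and $-v_-<0$. We set $2/v=1/v_++1/v_-$.

**(B) No accidental end modes.** For each end, either the half-infinite chain has no normalizable zero mode, or the class is AIII, BDI or CII and all bounded zero-energy solutions have the same chirality.

The second alternative in (B) admits transitions between two nonzero winding numbers, where protected edge states persist at criticality [12].

**Theorem 1.** *Assume (A) and (B). There are model constants $a_1,a_2$ and $a_3\ge0$ such that Eqs. (2) and (4) hold whenever $N\to\infty$ with $Nm$ and $N\lambda^2$ convergent. The arguments of $f$ are*

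$$
w=\lim N(a_1m+a_2\lambda^2),\qquad \gamma=\lim Na_3\lambda^2,\tag{6}
$$

*and $w>0$ is the side with the additional edge states.*

The constant $a_2$ describes the shift of the transition by disorder. For the SSH chain with random hoppings $t_1,t_2$ one has $w=\lim N\langle\ln(t_2/t_1)\rangle$ and $\gamma=\lim N\,\mathrm{Var}\ln(t_2/t_1)$. At $\lambda=0$ the theorem proves the universality found in Ref. [2] for every chain satisfying (A) and (B).

*Analytic properties:* At $\gamma=0$ we have $X=Y=(z+w)/x$, and $(1,X)$ is an eigenvector of the symmetric matrix $Z$ with eigenvalue $e^z$. Hence $Q=X^2e^{-2z}$ and $f(w,0)=f_0(w)$.

For general $\gamma$ put $I_\pm=\int_0^1e^{\pm2V}dt$. Keeping only the paths with the fewest flips gives

$$
Z_{++}\ge e^{-V(1)},\qquad Z_{+-}\ge xe^{V(1)}I_-,\qquad Z_{-+}\ge xe^{-V(1)}I_+,\tag{7}
$$

and therefore

$$
0<Q\le\frac1{Z_{+-}Z_{-+}}\le\frac1{x^2I_+I_-}\le\frac1{x^2}.\tag{8}
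$$

Thus $0<f\le\langle(I_+I_-)^{-1/2}\rangle$, and the finite-size term is negative at every disorder strength. A long chain has large $\gamma$ at fixed $\mu=w/\gamma$.

**Theorem 2.** *As $\gamma\to\infty$ at fixed $\mu$,*

$$
\ln f(\mu\gamma,\gamma)=
\begin{cases}
-(\mu-\frac12)\gamma+O(\ln\gamma), & \mu\ge1,\\[3pt]
-\frac12\mu^2\gamma-\big(\frac32+o(1)\big)(1-\mu)^{2/3}(\pi^2\gamma)^{1/3}, & -2<\mu<1,\\[3pt]
-(2|\mu|-2)\gamma+O(\ln\gamma), & \mu<-2 .
\end{cases}\tag{9}
$$

*At $\mu=-2$ one has $\ln f=-2\gamma+O(\gamma^{1/3})$.*

The outer regimes are $e^{-w+\gamma/2}$ and $e^{-2|w|+2\gamma}$, which continue the two clean laws. The first has the rate expected from averaging the log-normal edge splitting of Ref. [10]. The ratio of the trivial to the topological decay rate tends to $2$ as $|\mu|\to\infty$, but it equals exactly $1$ for $0<|\mu|\le1$. Close to a disordered transition, the exponential rate therefore cannot identify the phase. The next term can: for $0<\mu<1$,

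$$
\ln\frac{f(\mu\gamma,\gamma)}{f(-\mu\gamma,\gamma)}\sim\frac32\Big[(1+\mu)^{2/3}-(1-\mu)^{2/3}\Big](\pi^2\gamma)^{1/3}.\tag{10}
$$

By Theorem 2 this ratio of scaling functions diverges for every $\mu>0$.

At criticality the amplitude $\pi/24$ crosses over to $\exp[-(\frac32+o(1))(\pi^2\gamma)^{1/3}]$. A saddle-point estimate with the density of states of Ref. [11] suggests this special case. It is much smaller than the mean gap of Ref. [9], whose exponent in our units is $\frac32(\pi^2\gamma/4)^{1/3}$.

*Conclusions and outlook:* The clean function $f_0$ is the edge $\gamma=0$ of a two-variable function shared by all five classes. This function still distinguishes the two phases, although near the transition it does so through a stretched exponential. Theorem 2 takes $N\to\infty$ before $\gamma\to\infty$, and we have not proved its analogue at fixed lattice disorder. Interactions and the simultaneous closing of several Dirac cones also remain open.

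## Supplemental Material

*A uniform bound on finite-size terms:* Let $H_0,H_1,H_2,H_3$ be the chains on $[1,N]$, $[1-K,N]$, $[1,N+K']$ and $[1-K,N+K']$, built from the same $W_n$. Define

$$
\Delta\varphi=\mathrm{Tr}\,\varphi(H_0)-\mathrm{Tr}\,\varphi(H_1)-\mathrm{Tr}\,\varphi(H_2)+\mathrm{Tr}\,\varphi(H_3),\qquad \varphi_\omega(\epsilon)=\ln(\epsilon^2+\omega^2).
$$

**Lemma 1.** *For $N\ge3$, $K,K'\ge1$, $|m|,|\lambda|\le1$ and every realization,*

$$
|\Delta\varphi_{x/N}|\le C\,\frac{1+|\ln x|}{1+x^2}.\tag{S1}
$$

*Moreover $E(N)=N\bar\epsilon+b+R(N)$ with $|R(N)|\le C/N$. The constants are uniform in these parameters.*

*Proof.* Choose units with $\|H_i\|\le1$. We have $\Delta\varphi=-\int_{-1}^1\varphi'\xi\,d\epsilon$, where $\xi$ is the same alternating sum of eigenvalue counting functions. Deleting the bond $h_1$ from all four chains makes $H_0\oplus H_3$ and $H_1\oplus H_2$ unitarily equivalent. Each deletion has rank at most $2d$, so $|\xi|\le8d$.

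Next, $\Delta\varphi=0$ for polynomials of degree at most $N$. Indeed, $\mathrm{Tr}H^j$ is a sum over closed paths, and for $j<2(N-1)$ no such path visits both cell $1$ and cell $N$. The contributions of each path then cancel in pairs.

Let $n$ be the largest odd integer not exceeding $N$, and let $F(\epsilon)=\sin(n\arcsin\epsilon)/(n\epsilon)$. This is an even polynomial of degree $n-1$, with

$$
|F(\epsilon)|\le\min(1,1/n|\epsilon|)\ \text{ on }[-1,1],\qquad F(i\omega)\ge1+(n\omega)^2/7 .
$$

The second bound holds because $F(i\omega)=1+(n^2-1)\omega^2/6+\dots$ has positive coefficients. The function $\varphi_\omega'[1-F/F(i\omega)]$ is a polynomial of degree $n-2$, so it integrates to zero against $\xi$. Thus

$$
|\Delta\varphi_\omega|\le\frac{8d}{F(i\omega)}\int_{-1}^1|\varphi_\omega'F|\,d\epsilon\le 8d\;\frac{4+2\ln[1+(n\omega)^{-2}]}{1+(n\omega)^2/7},
$$

which is (S1). Since $\pi|\epsilon|=\int_0^\infty\ln(1+\epsilon^2/\omega^2)\,d\omega$,

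$$
E(N)-E(N+K)-E(N+K')+E(N+K+K')=-\frac{c}{2\pi\nu}\int_0^\infty\langle\Delta\varphi_\omega\rangle\,d\omega=O(1/N).\tag{S2}
$$

With $K=1$ this shows that $E(N+1)-E(N)$ has a limit $\bar\epsilon$. Letting $K'\to\infty$ then gives $|E(N)-E(N+K)+K\bar\epsilon|\le C/N$. So $E(N)-N\bar\epsilon$ has a limit $b$, and lies within $C/N$ of it. ∎

*Reduction of the five symmetry classes:* Let $q_L,q_R$ be the numbers of normalizable zero modes in (B).

**Lemma 2.** *In the limit of Theorem 1, the rescaled eigenvalues $y=N\epsilon/v$ of the chain on $[tN,t'N]$ converge in law, with multiplicities, to the zeros of*

$$
y^{q_L+q_R}\,Z_{++}(t,t')^\nu\big|_{x=iy}.
$$

*The convergence is joint for finitely many intervals, with a common $V$.*

The proof follows the transfer-matrix diffusion limits of Ref. [13] and the classification of reflection matrices in Ref. [14]. It allows singular hopping matrices and protected edge states.

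*Step 1: the clean chain.* A gauge transformation sets $k_0=0$. It respects $P$, since that symmetry forces $k_0\in\{0,\pi\}$. With $\Phi_n=(\psi_n,p_n)$, the eigenvalue equation is equivalent to

$$
p_n=(\alpha_n-\epsilon)\psi_n+T_n\psi_{n+1},\qquad -p_{n+1}=T_n^\dagger\psi_n+\beta_n\psi_{n+1},\tag{S3}
$$

together with $p_{n_1}+h^L_{n_1}\psi_{n_1}=0$ and $p_{n_2}-(h^R_{n_2}-\epsilon)\psi_{n_2}=0$.

The current $J(\Phi,\Phi')=i(\psi^\dagger p'-p^\dagger\psi')$ is a nondegenerate Hermitian form. For solutions at energies $\epsilon,\epsilon'$,

$$
J_{n+1}-J_n=i(\epsilon'-\epsilon^*)\,\psi_n^\dagger\psi'_n.\tag{S4}
$$

The symmetries act by $\Phi\mapsto(\Gamma\psi,-\Gamma p)$ and $\Phi\mapsto(P\psi,-Pp)$. They send $\epsilon$ to $-\epsilon$ and $-\epsilon^*$, respectively.

At $m=\lambda=\epsilon=0$, (S3) is a matrix pencil with determinant $\pm\zeta^d\det h(k)$, where $\zeta=e^{ik}$. By (A), its only zero on the unit circle is $\zeta=1$, with order $2\nu$ equal to the dimension of the kernel. The other zeros, including those at infinity, are paired by $\zeta\mapsto1/\zeta^*$. The Weierstrass form of a regular pencil [15] therefore gives $\mathbb C^{2d}=\mathcal E\oplus\mathcal S\oplus\mathcal U$, with dimensions $2\nu$, $d-\nu$, $d-\nu$, in which (S3) reads

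$$
e_{n+1}=e_n,\qquad s_{n+1}=A_ss_n,\qquad u_n=A_uu_{n+1}.\tag{S5}
$$

In suitable norms $\|A_s\|,\|A_u\|\le\kappa^2$ with $\kappa<1$.

The three subspaces are invariant under the symmetries. By (S4) and a dimension count, the $J$-orthogonal complements of $\mathcal S$ and $\mathcal U$ are $\mathcal E\oplus\mathcal S$ and $\mathcal E\oplus\mathcal U$. On $\mathcal E\simeq\ker h(0)$, the form $J$ is the velocity matrix $\mathcal V=h'(0)|_{\mathcal E}$.

*Step 2: the perturbed solutions.* Now switch on $m$, $\lambda$ and $\epsilon=vy/N$, with $y$ in a compact subset of $\mathbb C$. Solve (S3) for $(e_{n+1},s_{n+1},u_n)$ in terms of $(e_n,s_n,u_{n+1})$. This adds to (S5) a linear term of norm $O(N^{-1/2})$, analytic in $mD+\lambda W_n$ and $\epsilon$.

Sum the $s$-equation from the left and the $u$-equation from the right. Each of the following problems is then a contraction, with a unique solution given by a Neumann series:

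- Extended solutions on $\mathbb Z$, with $e_{n_1}$ prescribed, in the norm $\sup\kappa^{|n-n_1|}|\Phi_n|$.
- Left-anchored solutions on $n\ge n_1$, with $s_{n_1}$ prescribed and $e$ summed from $+\infty$, in the norm $\sup\kappa^{n_1-n}|\Phi_n|$.
- Right-anchored solutions, defined by the mirror construction with $u_{n_2}$ prescribed.

At their anchors they differ from the clean solutions by $O(N^{-1/2})$. Evaluation at $n_1$ and $n_2$ shows that they are independent for large $N$. They span all solutions on $[n_1,n_2]$, because contraction in the norm $\sup\kappa^{n-n_1}|\Phi_n|$ shows that a solution with $e_{n_1}=s_{n_1}=u_{n_2}=0$ vanishes.

Inserting this basis into the end conditions gives a $2d\times2d$ determinant $\mathcal D_N(y)$. Its zeros are the eigenvalues with their multiplicities. Indeed, elimination of the $p_n$ shows that the full linear system has determinant $\pm\det(H-\epsilon)$, and its bulk part has full rank and an analytic basis of solutions.

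*Step 3: the diffusion limit.* The family of extended solutions does not depend on the anchor, so these solutions obey $e_{n+1}=M_ne_n$. The Neumann series gives

$$
M_n=1+\Lambda(mD+\lambda W_n)+\lambda^2\Theta_n+i\epsilon\mathcal V^{-1}+O(N^{-3/2}).
$$

Here $\Lambda$ is a fixed linear map, and the energy term follows from (S4). The bounded stationary sequence $\Theta_n$ is a sum of bilinear expressions in $W_n,W_{n+j}$, with coefficients decaying exponentially in $|j|$.

The ordered products $G_n$ of the independent factors $1+\lambda\Lambda(W_n)$ converge in law, locally uniformly in $t=n/N$, to the solution of the Itô equation $dG=d\Xi\,G$. Here $\Xi$ is the Brownian limit of $\sum\lambda\Lambda(W_n)$ [16]. By the ergodic theorem, the partial sums of $(\Theta_n-\langle\Theta\rangle)/N$ tend uniformly to zero. Skorokhod's representation lets us take both limits almost surely.

Factor $G_n$ out of the product of the $M_n$. What remains obeys a linear recursion with increments $O(1/N)$. Since the limit $G$ is continuous, approximation by step functions replaces $\Theta_n$ by its mean and gives a linear differential equation. The full product thus converges, locally uniformly in $t$ and $y$, to a matrix $M(t;y)$ with

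$$
\partial_t\big[M(t;0)^{-1}M(t;y)\big]=iy\,M(t;0)^{-1}v\mathcal V^{-1}M(t;y).\tag{S6}
$$

The process $M(t;0)$ solves a linear Itô equation whose drift and covariance are linear in $\lim Nm$ and $\lim N\lambda^2$. It is continuous and has stationary independent multiplicative increments. It commutes with the symmetries and, by (S4), preserves $J$.

*Step 4: the symmetries.* Write $\mathcal E=\mathbb C^2\otimes\mathbb C^\nu$ in a basis of right and left movers with unit current. Then $J=\sigma_z\otimes1$ and $v\mathcal V^{-1}=\sigma_z\otimes1+\text{const}$.

Since $\Gamma$ reverses the current and $P$ preserves it, we can arrange $\Gamma=\sigma_x\otimes1$ and

$$
P=\mathcal K\ \ (\mathrm{D,\,BDI}),\qquad P=(1\otimes i\tau_y)\mathcal K\ \ (\mathrm{CII}),\qquad P=(\sigma_z\otimes1)\mathcal K\ \ (\mathrm{DIII}),
$$

where $\mathcal K$ is complex conjugation. Put $\tau=\tau_y$ in class DIII and $\tau=1$ otherwise, and let $\Sigma=\sigma_x\otimes\tau$.

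A generator preserving $J$ has the form $\begin{pmatrix}a&r\\r^\dagger&a'\end{pmatrix}$ with $a,a'$ anti-Hermitian. Commutation with $\Gamma$ gives $a=a'$ and $r=r^\dagger$. Commutation with $P$ gives:

- in D and BDI, $a=a'=0$ and $r$ real;
- in CII, $a\in su(2)$ and $r$ a real scalar;
- in DIII, $a\in i\mathbb R\tau_y$ and $r\in\mathbb R\tau_y$.

In all five classes, therefore, $r\in\mathbb R\tau$ and $[a,\tau]=0$. It follows that

$$
M(t;0)=O(t)\,e^{-\Sigma V(t)},
$$

with $O(t)$ unitary and commuting with both $\Sigma$ and $\sigma_z\otimes1$. The real process $V$ is continuous and has stationary independent increments. Hence $V=wt+\sqrt\gamma B$, and Itô's formula gives the form (6).

The factor $O$ drops out of (S6). In an eigenbasis of $\Sigma$, the matrix $M(t;y)$ is thus $\nu$ copies of $Z^{\mathsf T}$ at $x=iy$, multiplied by $O(t)$ and a nonvanishing scalar.

A $\nu$-dimensional subspace of $\mathcal E$ on which $J$ vanishes is the graph of a unitary matrix $r$. The same calculation shows that it is invariant under the symmetries only for $r=\pm\tau$. It is then an eigenspace of $\Sigma$.

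*Step 5: the ends.* The clean left end condition defines a $d$-dimensional invariant subspace $\mathcal L$ on which $J$ vanishes. We have $\dim(\mathcal L\cap\mathcal S)=q_L$. Taking $J$-orthogonal complements gives

$$
\dim\mathcal L\cap(\mathcal E\oplus\mathcal S)=\nu+q_L .
$$

The projection of this intersection to $\mathcal E$ has dimension $\nu$, so it is an eigenspace of $\Sigma$ by Step 4. Choose the sign of $\tau$ to make it $\Sigma=+1$. The allowed zero-energy solution then behaves as $e^{-V}$, so $w>0$ is the side with additional edge states.

Let $\mathcal B:\mathcal E\oplus\mathcal S\to\mathbb C^d$ evaluate the left end condition on the extended and left-anchored solutions. If $q_L=0$, its clean limit is onto and injective on $\mathcal S$. The $d$ conditions then determine $s$ and leave the $\nu$ conditions $\Sigma e=e$.

Suppose $q_L>0$, and let the bounded zero-energy solutions have chirality $+$. The identity $\mathcal B(-\epsilon)\Gamma=-\Gamma\mathcal B(\epsilon)$ gives, with the rows labeled by the opposite chirality,

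$$
\mathcal B=\begin{pmatrix}\mathcal B_{++}&\epsilon\mathcal B_{+-}\\ \epsilon\mathcal B_{-+}&\mathcal B_{--}\end{pmatrix},
$$

with analytic blocks. By (B), $\mathcal B_{--}$ is injective in the clean limit. For a normalizable zero mode $\phi$ and a decaying solution $\Phi'$ of the clean chain, (S4) gives

$$
\phi_{n_1}^\dagger\mathcal B(\epsilon)\Phi'=-\epsilon\sum_n\phi_n^\dagger\psi'_n .\tag{S7}
$$

At $\epsilon=0$ the left side also vanishes on $\mathcal E$. The $q_L$ rows $\phi_{n_1}^\dagger$ therefore span the cokernel of the clean $\mathcal B$, and $\mathcal B_{++}$ is onto.

Deform these rows analytically so that they annihilate the perturbed $\mathcal B_{--}$. The corresponding $q_L$ equations are exactly divisible by $\epsilon$. After division, (S7) shows that their clean limit acts on the zero modes as minus their Gram matrix, which is invertible. The modified map thus has a clean limit that is onto and injective on $\mathcal S$, and it again imposes $\Sigma e=e$. The only change is a factor $\epsilon^{q_L}$ in the determinant. Solutions anchored at the opposite end contribute $O(N\kappa^{n_2-n_1})$ on circles $|y|=\text{const}$, which is negligible.

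The right end is treated identically. We claim that it imposes $\Sigma e=-e$.

In AIII, BDI and CII, $\Sigma=\pm\Gamma$ on $\mathcal E$, and $\mathrm{Tr}\,\Gamma=0$ on a cell by (A). If the left end selects chirality $\chi$, then $\mathcal B_{\chi\chi}$ maps onto a space of dimension $d/2$ with a kernel of dimension $\nu+q_L$. This gives $\dim\mathcal S_\chi\ge d/2$. The same choice at the right end would give $\dim\mathcal U_\chi\ge d/2$, contradicting $\nu+\dim\mathcal S_\chi+\dim\mathcal U_\chi=d$.

In D and DIII the spectrum is symmetric and $\nu$-fold degenerate. The same holds for the invertible matrix $h(\pi)$, so $2\nu$ divides $d$. Every symmetric energy window therefore contains a multiple of $2\nu$ eigenvalues. The condition $\Sigma e=e$ at both ends would make $\mathcal D_N$ converge to a nonvanishing factor times $Z_{+-}^\nu$. Since $Z_{+-}$ is odd in $y$, the count would be $\nu$ modulo $2\nu$. This proves the claim.

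Consequently $N^{q_L+q_R}\mathcal D_N(y)$ converges to $y^{q_L+q_R}Z_{++}^\nu$ times a nonvanishing entire function. The convergence holds on circles, and inside them by the maximum principle. Hurwitz's theorem completes the proof of Lemma 2. ∎

*Derivation of the scaling function:* We now prove Theorem 1. Take $K=K'=kN$ with a fixed integer $k$, and realize Lemma 2 almost surely for the four chains. Their spectra are symmetric, so $\xi$ is determined by the numbers of eigenvalues in symmetric windows. Hence $\xi(vy/N)$ converges for almost every $y$, and it is bounded by $8d$. The $q_L+q_R$ zero modes cancel among the four chains.

Each $Z_{++}$ is an even entire function of $x$ of exponential type. By Hadamard's theorem it equals $Z_{++}|_{x=0}\prod_j(1+x^2/y_j^2)$. The derivative of $\ln[(y^2+x^2)/(y^2+x'^2)]$ is integrable in $y$, so dominated convergence gives

$$
\Delta\varphi_{vx/N}-\Delta\varphi_{vx'/N}\ \longrightarrow\ 2\nu\ln\frac{1+Q_k(x)}{1+Q_k(x')},\tag{S8}
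$$

where

$$
1+Q_k=\frac{Z_{++}(0,1)\,Z_{++}(-k,1+k)}{Z_{++}(-k,1)\,Z_{++}(0,1+k)}.
$$

Multiply out the transfer matrices and use $\det Z=1$. This shows that $Q_k$ is the $Q$ of Eq. (4), with $X,Y$ replaced by

$$
X_k=\frac{Z_{+-}(-k,0)}{Z_{++}(-k,0)},\qquad Y_k=\frac{Z_{-+}(1,1+k)}{Z_{++}(1,1+k)}.
$$

By (8) and (S1), the terms in (S8) that contain $x'$ vanish uniformly as $x'\to\infty$. Thus $\Delta\varphi_{vx/N}\to2\nu\ln(1+Q_k)$. Insert this in (S2), with (S1) as the dominating function. Lemma 1 bounds the remainders of the three longer chains, so

$$
NR(N)=-\frac{cv}{\pi}\int_0^\infty\langle\ln(1+Q_k)\rangle\,dx+o(1)+O(1/k).
$$

The variables $X_k,Y_k,Z(0,1)$ are independent, and $Y_k$ has the law of $X_k$ by reflection. By (3), $\theta=\ln(Z_{+-}/Z_{++})$ obeys

$$
d\theta=2\,dV-2x\sinh\theta\,dt .
$$

This confined one-dimensional diffusion converges in law to its stationary density, proportional to $\exp[(w\theta-x\cosh\theta)/\gamma]$. For $\gamma=0$ it converges to its fixed point. Letting $k\to\infty$, with (8) as the dominating bound, proves Theorem 1. ∎

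*Derivation of the asymptotics:* Rescale length so that $V(t)=\mu t+B(t)$ on $[0,\gamma]$, and put $\omega=x/\gamma$ and $V_\gamma=V(\gamma)$. Then

$$
f=\frac\gamma\pi\int_0^\infty\langle\ln(1+Q)\rangle_\mu\,d\omega ,
$$

where the subscript gives the drift of $V$. The bounds (7) and (8) hold on the new interval, with $\omega$ in place of $x$. Constants may depend on $\mu$. We use the Cameron–Martin formula

$$
\langle e^{aV_\gamma}F\rangle_\mu=e^{(a\mu+a^2/2)\gamma}\langle F\rangle_{\mu+a}.\tag{S9}
$$

The variable $\hat X=X/\omega$ has density proportional to $\hat X^{\mu-1}\exp(-1/2\hat X-\omega^2\hat X/2)$, so it decreases stochastically with $\omega$. Comparison with $\omega=1$ and with $\omega=0$ gives

$$
\mathbb P(X\ge\omega)\ge c_0>0\quad(\omega\le1),\qquad \langle X^s\rangle\le C\omega^s\quad(0<s<-\mu).\tag{S10}
$$

*Lower bounds.* Let $\rho=\max_{t\le t'}[V(t')-V(t)]$ and

$$
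\mathcal R=\iint_{0<t<t'<\gamma}e^{2[V(t')-V(t)]}\,dt\,dt'.
$$

Summing over additional pairs of flips shows that each partition function in (7) is at most $e^{\omega^2\mathcal R}$ times its lower bound. For $\gamma\ge1$ and $\omega\le e^{-\rho}/\gamma$, the quantities $\omega^2\mathcal R$, $\omega^2I_+$ and $\omega^2e^{2V_\gamma}I_-$ are all at most $1$. On the event $X,Y\ge\omega$ this gives $Q\ge c_0\,\omega^2e^{2V_\gamma}$, and here $\omega^2e^{2V_\gamma}\le1$. Integrating over these $\omega$ and using (S10),

$$
f\ge c_0\gamma^{-2}\langle e^{2V_\gamma-3\rho}\rangle_\mu .\tag{S11}
$$

For $\mu>1$, the average in (S11) equals $e^{-(\mu-1/2)\gamma}\langle e^{-3(\rho-V_\gamma)}\rangle_{\mu-1}$. The last factor is bounded below, because $\rho-V_\gamma\le(\max V-V_\gamma)-\min V$ is tight for positive drift.

For $\mu<-2$, the average equals $e^{(2\mu+2)\gamma}\langle e^{-3\rho}\rangle_{\mu+2}$. With negative drift, the largest rise starting in a given unit interval has an exponential tail. A union bound gives $\rho\le C\ln\gamma$ with probability at least $1/2$, so the last factor is at least a power of $1/\gamma$.

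For $-2\le\mu\le1$, restrict to paths that stay in $(-1,\ell+1)$ and end in $[\ell-1,\ell]$. On them $e^{2V_\gamma-3\rho}\ge c_0e^{-\ell}$. When $\gamma/\ell^2$ exceeds a large constant, the lowest Dirichlet mode bounds their driftless probability below by $c_0\ell^{-3}e^{-\pi^2\gamma/2\ell^2}$. Hence

$$
f\ge c_0\gamma^{-2}\ell^{-3}\exp\Big[-\frac{\mu^2\gamma}{2}-(1-\mu)\ell-\frac{\pi^2\gamma}{2\ell^2}\Big].
$$

Choose $\ell^3=\pi^2\gamma/(1-\mu)$ for $\mu<1$, and $\ell$ a small multiple of $\sqrt\gamma$ for $\mu=1$. This gives all the lower bounds in Theorem 2.

*Upper bounds for $\mu\ge1$ and $\mu\le-2$.* Put

$$
\mathcal J=\int_0^1e^{-2V}dt\int_{\gamma-1}^\gamma e^{2(V-V_\gamma)}dt .
$$

By Jensen's inequality $\mathcal J$ has all negative moments, uniformly in $\gamma$, for any fixed drift. Equations (4), (7) and (8) give

$$
Q\le\frac{e^{-2V_\gamma}}{\omega^2\mathcal J},\qquad Q\le\frac{XY\,e^{2V_\gamma}}{(1+\omega^2\mathcal R_1)^2}.\tag{S12}
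$$

Here $\mathcal R_1$ is $\mathcal R$ restricted to $[0,1]$, and it also has all negative moments.

For $\mu\ge1$, the first bound and (S9) give $f\le\gamma\langle e^{-V_\gamma}\mathcal J^{-1/2}\rangle_\mu\le C\gamma e^{-(\mu-1/2)\gamma}$.

For $\mu\le-2$, the second bound, $\ln(1+Q)\le Q$ and (S10) give $f\le C\gamma\langle e^{2V_\gamma}\mathcal R_1^{-3/2}\rangle_\mu\le C\gamma e^{(2\mu+2)\gamma}$.

*Upper bound for $-2<\mu<1$.* Let $\Pi=Z_{++}Z_{--}=1+Z_{+-}Z_{-+}$. By (8), $Q\le1/(\Pi-1)$ and $\Pi-1\ge\omega^2$. Treating $\Pi\ge2$ and $\Pi<2$ separately,

$$
\ln(1+Q)\le 2\,\Pi^{-1}\big[1+\ln(1+\omega^{-2})\big].\tag{S13}
$$

Set $\eta=1-|\mu|/2>0$. Then $\ln(1+Q)\le Q^{|\mu|/2}[\ln(1+Q)]^\eta$. Bound the last factor by (S13). Bound $Q^{|\mu|/2}$ by the first inequality in (S12) if $\mu>0$, and by the second together with (S10) if $\mu<0$. Both cases produce the factor $\omega^{-\mu}e^{-\mu V_\gamma}$, and (S9) removes the drift:

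$$
\langle\ln(1+Q)\rangle_\mu\le C\,\omega^{-\mu}\big[1+\ln(1+\omega^{-2})\big]\,e^{-\mu^2\gamma/2}\,\big\langle\mathcal J^{-\max(\mu,0)/2}\,\Pi^{-\eta}\big\rangle_0 .\tag{S14}
$$

Positivity of $Z$ makes $\Pi$ supermultiplicative over adjacent intervals, and $\Pi\ge1$ on every interval. Divide $[1,\gamma-1]$ into blocks of length $T$. They are independent of each other and of $\mathcal J$. The last average in (S14) is therefore at most

$$
C\,g^{\lfloor(\gamma-2)/T\rfloor},\qquad g=\big\langle(1+\omega^2I_+I_-)^{-\eta}\big\rangle_0 ,
$$

with $I_\pm$ now taken over one block.

Put $\omega=e^{-\ell}$ and $T=k\ell^2$. As $\ell\to\infty$, Brownian scaling and Laplace's method show that $\ell^{-1}\ln(I_+I_-)$ converges in law to twice the range of $B$ on $[0,k]$. Thus $\limsup g$ is at most the probability that this range does not exceed $1$. That probability is $\exp[-(\pi^2/2+o(1))k]$ as $k\to\infty$ [17].

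Given $\delta>0$, we can therefore fix $k$ and $\ell_0\ge1$ such that, for all $\ell\ge\ell_0$, the last average in (S14) is at most

$$
C_\delta\exp\big[-(1-\delta)\pi^2\gamma/2\ell^2\big].
$$

For $\omega\ge e^{-\ell_0}$, unit blocks give $\Pi\ge(1+\omega^2)^{\lfloor\gamma\rfloor}$, so these frequencies contribute an exponentially small term. Altogether,

$$
f\le C_\delta\,\gamma\,e^{-\mu^2\gamma/2}\Big[e^{-c_\delta\gamma}+\int_{\ell_0}^\infty\ell\,e^{-(1-\mu)\ell-(1-\delta)\pi^2\gamma/2\ell^2}\,d\ell\Big].
$$

Laplace's method, followed by $\delta\to0$, gives the middle line of (9). This completes the proof of Theorem 2. ∎
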